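\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}

\title{\textbf{Selecting Equilibria with Flexible Information}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask whether global games with strategic complementarities keep a unique equilibrium when players design their own signals and pay the Fisher information cost, under which nearby states cannot be perfectly told apart. With two actions per player they do: for small costs there is exactly one equilibrium, however asymmetric the game, and it selects the potential maximizer when there is one. With three actions they do not, and an equilibrium that is $p$-dominant for arbitrarily small $p$ may never be played. More generally, every finite two-player supermodular game can be embedded in a global game in which all of its strict equilibria survive as costs vanish.
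\end{abstract}

\section{Introduction}

Coordination problems typically have several equilibria, and the theory of global games is a leading way of choosing among them. \citet{CvD} showed that small noise in the observation of payoffs leaves a single equilibrium in two-by-two games. \citet{FMP} extended this \emph{limit uniqueness} to games with strategic complementarities and any number of players and actions. The noise in these results is imposed by the modeler, whereas investors and depositors decide for themselves what to learn. The distinction matters: \citet{Yang} showed that multiplicity returns when players choose arbitrary signals at an entropy cost. \citet{MY} traced the failure to the players' ability to separate arbitrarily close states. When costs force choice probabilities to be continuous in the state, they recover the global-game prediction in symmetric games with two actions. Whether continuous stochastic choice also restores the general theorem of \citet{FMP} has, to our knowledge, remained open.

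In this paper we answer that question in the negative and locate the point at which uniqueness breaks down. We keep the payoff assumptions of \citet{FMP} and let each player buy any private signal at a price proportional to its Fisher information, as in \citet{HW}. Under this cost, discontinuous behavior is infinitely expensive.

Our two main results show that the number of actions is decisive. Theorem~\ref{thm:two} covers \emph{two actions} per player, with any number of players and any asymmetry in payoffs and costs. Once costs are small the equilibrium is exactly unique, and it converges to the potential maximizer whenever there is one. Theorem~\ref{thm:three} shows that limit uniqueness fails with \emph{three actions}, for every prior, already with two identical players. It also shows that no criterion based on the payoffs at the realized state, such as risk dominance or $p$-dominance, can rule out any strict equilibrium of a two-player supermodular game.

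To prove these results, we use a variational formula for Fisher information to absorb the cost into the payoffs. Proposition~\ref{prop:foc} shows that a player behaves as if she knew the state and were indifferent, in terms of \emph{virtual payoffs}, among the actions she uses. Proposition~\ref{prop:test} shows that a further action is not worth using unless it beats lotteries over those actions by a \emph{premium}. Proposition~\ref{prop:skip} shows that, in equilibrium, this premium stays large as information becomes cheap.

The reason is that cheaper information makes the opponent switch between actions more abruptly. An intermediate action is valuable only in the narrow band of states where he is switching. That band shrinks just fast enough to remain too costly to look for. A player with exogenous noise sometimes finds out for free that she is near the band, and her response starts the contagion behind limit uniqueness. A player who chooses her signal need never find out.

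\paragraph{Related literature.}

Our paper belongs to the literature on information acquisition in coordination games. \citet{HV} and \citet{ST} let players choose within a parametric family of signals, while \citet{Yang} and \citet{Ui} allow arbitrary signals about the state at an entropy cost. The closest contributions are \citet{MY} and \citet{HW}. The former treat a broad class of costs in a symmetric binary-action game. The latter derive the Fisher cost from neighborhood-based costs, analyze binary choice under it, and apply it to a game of regime change. We work with this one cost, but with asymmetric players and many actions. \citet{Denti} obtains equilibrium selection in potential games by a different route, in which players can also learn about each other's signals.

Theorem~\ref{thm:three} is also related to results showing that predictions are sensitive to information. \citet{WY} select any rationalizable action by perturbing higher-order beliefs, and \citet{DR} characterize the outcomes that arise for some flexible information technology. In our construction the prior and the technology are fixed and standard, and the different outcomes are equilibria of one and the same game.

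Methodologically, the variational formula we use is of the type introduced by \citet{DV}. Proposition~\ref{prop:test} is a Fisher-cost counterpart of the test for unchosen actions that \citet{CDL} derive from exponentiated payoffs under the entropy cost. The uniqueness proof compares one equilibrium with a translate of another, an idea used by \citet{FMP} and \citet{MY}. We implement it with the sliding method of \citet{BN}, adding a correction at the ends of the state space. Differential equations similar to ours, and their link to potentials, appear in the spatial theory of equilibrium selection of \citet{Hofbauer}.

\section{Model}

\subsection{Setting}

\paragraph{Actions, states and payoffs.}

There are $n$ players. The state $\theta$ lies in $\Theta=[-1,1]$ and has a strictly positive, twice continuously differentiable prior density $g$. We write $\beta=g'/g$, and $\|\cdot\|$ for the supremum norm. Player $i$ has a finite, linearly ordered action set $A_i$ and a payoff $u_i(a_i,a_{-i},\theta)$ that is continuously differentiable in $\theta$. Her own action is always written first, and payoffs are extended multilinearly to mixed actions.

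\begin{definition}[Global game]
The payoffs form a \emph{global game} if, for every player $i$ and all $a_i>b_i$:
\begin{enumerate}[(i)]
\item $u_i(a_i,a_{-i},\theta)-u_i(b_i,a_{-i},\theta)$ is nondecreasing in $a_{-i}$;
\item this difference has a strictly positive derivative in $\theta$;
\item the lowest action is strictly dominant at $\theta=-1$, and the highest at $\theta=1$.
\end{enumerate}
\end{definition}

These are the assumptions of strategic complementarity, state monotonicity and dominance regions in \citet{FMP}. A complete-information game satisfying (i) is \emph{supermodular}.

\paragraph{Information and its cost.}

Call $f\colon\Theta\to[0,\infty)$ \emph{admissible} if $\sqrt f$ is absolutely continuous with a square-integrable derivative, and set
\[
I(f)=4\int_\Theta \bigl((\sqrt f)'\bigr)^2g=\int_{\{f>0\}}\frac{(f')^2}{f}\,g .
\]
A \emph{rule} on an action set $A$ is a map $s\colon\Theta\to\Delta(A)$ with admissible components. The number $s_a(\theta)$ is the probability that the player's signal recommends $a$ in state $\theta$. Player $i$ pays $\lambda_iC(s)$ for the rule $s$, where $\lambda_i>0$ and
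\[
C(s)=\sum_{a\in A}I(s_a).
\]
All other maps from $\Theta$ to $\Delta(A)$ have infinite cost.

\paragraph{Equilibrium.}

Players choose rules simultaneously, and their signals are independent conditional on the state. A profile $(s_1,\dots,s_n)$ is an \emph{equilibrium} if each $s_i$ maximizes
\[
\int_\Theta u_i\bigl(s_i(\theta),s_{-i}(\theta),\theta\bigr)g(\theta)\,d\theta-\lambda_iC(s_i).
\]

\subsection{Discussion of the information cost}

The quantity $C(s)$ is the prior expectation of the Fisher information that the signal carries about the state. Garbling a signal cannot raise its Fisher information, so nothing is lost by identifying signals with recommendations. Observing the state with Gaussian noise of variance $\sigma^2$ costs $\lambda_i/\sigma^2$. The model therefore extends the familiar linear cost of precision to arbitrary signals.

Every rule is continuous. The cost thus has the property that \citet{MY} identify as the source of uniqueness, and the multiplicity we find cannot come from the jumps in behavior that drive \citet{Yang}.

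\section{Equilibrium selection with flexible information}

\subsection{Behavioral implications of the Fisher cost}

We begin with a single player. She has a cost parameter $\lambda$, a finite action set $A$, and a continuous payoff $v_a(\theta)$ from each action. In a game, $v_a(\theta)=u_i(a,s_{-i}(\theta),\theta)$. The \emph{support} of a rule is the set of actions whose probability is not identically zero. For a continuously differentiable function $q$, define
\[
\cL[q]=2q'+2\beta q+q^2 .
\]

\begin{proposition}[Virtual payoffs]\label{prop:foc}
Let $s$ be an optimal rule with support $S$. For each $a\in S$, the function $s_a$ is strictly positive and twice continuously differentiable, and its score $z_a=s_a'/s_a$ vanishes at $\pm1$. There is a continuous function $\mu$ such that
\begin{equation}\label{eq:foc}
v_a+\lambda\cL[z_a]=\mu\qquad\text{for all }a\in S .
\end{equation}
Moreover, if $\|v_a-v_b\|\le U$ for all $a,b\in S$, then
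\begin{equation}\label{eq:score}
\|z_a\|\le 2\|\beta\|+\sqrt{U/\lambda}\qquad\text{for all }a\in S.
\end{equation}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:foc}.
\end{proof}

The left-hand side of \eqref{eq:foc} is the virtual payoff of $a$. It is silent about actions outside the support, which have no score. The next result assigns to such an action a weighted average of the scores of the actions in use. For $w\in\Delta(S)$, write $\operatorname{Var}_w(z)=\sum_aw_az_a^2-(\sum_aw_az_a)^2$.

\begin{proposition}[Unused actions]\label{prop:test}
Let $s$ have support $S\subset A$ and be optimal among rules on $S$. Suppose that for every $b\in A\setminus S$ there is a continuously differentiable $w\colon\Theta\to\Delta(S)$ such that
\begin{equation}\label{eq:test}
v_b\le\sum_{a\in S}w_av_a+\lambda\operatorname{Var}_w(z)-2\lambda\sum_{a\in S}w_a'z_a\qquad\text{on }\Theta .
\end{equation}
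Then $s$ is optimal among rules on $A$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:test}.
\end{proof}

Without its last two terms, \eqref{eq:test} would say that a lottery over $S$ does as well as $b$ in every state. For fixed weights, \eqref{eq:score} shows that the last term vanishes with $\lambda$. The premium $\lambda\operatorname{Var}_w(z)$ need not vanish, because scores can be of order $\lambda^{-1/2}$.

\subsection{Implications for games with high-stakes actions}

We now describe games in which the premium keeps actions out of use. Fix $\nu$ so large that $t(\theta)=\sinh(\nu(\theta-1/2))$ satisfies
\begin{equation}\label{eq:t}
t(1/3)\le-2,\qquad t(2/3)\ge2,\qquad t'\ge1+2\|\beta\|(1+|t|).
\end{equation}
This is possible because $t'=\nu\sqrt{1+t^2}$.

There are two players with a common cost parameter $\lambda$. Each has an \emph{extreme} action $H$ and possibly a second extreme action $L$. Let $X=\{H\}$ or $X=\{L,H\}$ be their common set of extreme actions. Payoffs are
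\begin{equation}\label{eq:payoff}
u_i(b,c,\theta)=u_i^0(b,c,\theta)+M\one_{b=H}\bigl(2\cdot\one_{c=H}-1+t(\theta)\bigr)+M\one_{b=L}\bigl(2\cdot\one_{c=L}-1+t(-\theta)\bigr),
\end{equation}
where the last term is omitted if $X=\{H\}$. The functions $u_i^0$ are continuously differentiable in $\theta$ and do not depend on $M$. When $M$ is large, it is very important to coordinate on whether to play $H$ near $\theta=1/2$, and on whether to play $L$ near $\theta=-1/2$. Near $\theta=0$ the extreme actions are strictly dominated.

\begin{proposition}[Skipped actions]\label{prop:skip}
Let $a\notin X$ be an action of both players, and let $S=X\cup\{a\}$. Assume that:
\begin{enumerate}[(i)]
\item $u_1^0=u_2^0$ on $S\times S\times\Theta$;
\item $u_i^0(a,a,\theta)>u_i^0(b,a,\theta)$ for both $i$, all $b\in A_i\setminus S$ and all $\theta$.
\end{enumerate}
Then for every sufficiently large $M$ and all sufficiently small $\lambda$, depending on $M$, there is an equilibrium in which both players use the same rule $s$, with support $S$. As $\lambda\to0$, $s_a\to1$ uniformly on $[-1/4,1/4]$.
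\end{proposition}
\begin{proof}
See Appendix~\ref{app:skip}.
\end{proof}

Nothing is assumed about how the skipped actions perform against each other or against the extreme actions.

\subsection{Main results}

We recall two selection criteria. A game with actions $\{0,1\}$ has a \emph{weighted potential} $P$ at state $\theta_0$ \citep{MS} if there are weights $\omega_i>0$ such that, for all $i$ and $a_{-i}$,
\[
\omega_i\bigl(u_i(1,a_{-i},\theta_0)-u_i(0,a_{-i},\theta_0)\bigr)=P(1,a_{-i})-P(0,a_{-i}).
\]
A profile in a two-player game is \emph{$p$-dominant} \citep{MRS} if each player's action is a best response whenever the opponent plays his own part with probability at least $p$.

\begin{theorem}[Two actions]\label{thm:two}
Fix a prior and a global game with $A_i=\{0,1\}$ for all $i$.
\begin{enumerate}[(i)]
\item There is $\bar\lambda>0$ such that, for all $(\lambda_1,\dots,\lambda_n)\in(0,\bar\lambda)^n$, the game has exactly one equilibrium. In it, each player's probability of action $1$ is nondecreasing in the state.
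\item If the game has a weighted potential at $\theta_0$ with a unique maximizer $a^*$, then the probability that $a^*$ is played at $\theta_0$ tends to one as $\max_i\lambda_i\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:two}.
\end{proof}

Uniqueness holds at positive costs, and the players' costs may vanish at arbitrarily different rates. In a two-by-two coordination game the weighted potential is maximized at the risk-dominant equilibrium, so part (ii) recovers the selection of \citet{CvD} with endogenous information.\footnote{For games without a weighted potential, we prove uniqueness at each small cost vector but make no claim about the limit.}

\begin{theorem}[Three or more actions]\label{thm:three}
Fix any prior, and consider two players with a common cost parameter $\lambda$.
\begin{enumerate}[(i)]
\item For every $p\in(0,1/2)$ there are a symmetric global game with actions $\{0,1,2\}$, in which $(1,1)$ is $p$-dominant at $\theta=0$, and a neighborhood $J$ of $0$ with the following property. For all small $\lambda$ the game has two equilibria. In the first, action $1$ is never played, and the probability of $(0,0)$ conditional on $\theta\in J$ tends to one as $\lambda\to0$. In the second, the probability of $(1,1)$ conditional on $\theta\in J$ tends to one.
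\item Let $G$ be any finite two-player supermodular game, with action sets $B_1,B_2$. There is a global game with action sets $\{L\}\cup B_i\cup\{H\}$ whose payoffs on $B_1\times B_2$ at $\theta=0$ are those of $G$, in which $L$ and $H$ are strictly dominated for $|\theta|\le1/3$, and which has the following property. For every strict Nash equilibrium $a$ of $G$ and all small $\lambda$, there is an equilibrium in which the probability of $a$ tends to one uniformly on $[-1/4,1/4]$ as $\lambda\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:three}.
\end{proof}

With exogenous noise, each of these games has an essentially unique limit equilibrium by \citet{FMP}. The profile $(1,1)$ in part (i) is, moreover, robust to incomplete information in the sense of \citet{KM}. With flexible information it is never played in the first equilibrium, at any state.

To see the intuition, suppose that the opponent switches from action $0$ directly to action $2$ near $\theta=1/2$. Under exogenous noise, a player whose signal falls slightly below the threshold thinks that action $2$ is too risky, but that the opponent is likely enough to play it for action $1$ to beat action $0$. Once action $1$ is played at some signals, $p$-dominance spreads it to lower signals, all the way to $\theta=0$.

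Under the Fisher cost, the opponent's switch takes place over a band of width about $\sqrt{\lambda/M}$. Learning that the state lies in such a band takes Fisher information of order $M/\lambda$ per unit of probability. It therefore costs an amount of order $M$, whatever the value of $\lambda$. The gain from action $1$ does not grow with $M$, so the first step of the contagion is not taken. Proposition~\ref{prop:test} makes this precise and covers all deviations, including coarser signals.

With two actions there is no intermediate action to skip. The dominance regions force both actions into the support, and Proposition~\ref{prop:foc} then gives both a positive probability in every state. This is the starting point for Theorem~\ref{thm:two}.

\clearpage
\appendix
\begin{center}
\Large\textbf{Mathematical Appendix}
\end{center}

\section{Proof for Proposition~\ref{prop:foc}}\label{app:foc}

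Let $\psi_a=\sqrt{s_a}$. Then $\psi$ maximizes
\[
\int_\Theta\Bigl(\sum_av_a\psi_a^2-4\lambda|\psi'|^2\Bigr)g
\]
among absolutely continuous maps from $\Theta$ to the unit sphere of $\mathbb R^A$ with square-integrable derivative. No sign constraint is needed, since replacing each component by its absolute value leaves the objective unchanged.

Take any continuously differentiable $\xi\colon\Theta\to\mathbb R^A$ and differentiate the objective along $(\psi+\epsilon\xi)/|\psi+\epsilon\xi|$ at $\epsilon=0$. The direction of this variation is $\xi-(\psi\cdot\xi)\psi$. Using $\psi\cdot\psi'=0$, we obtain
\[
\int_\Theta\Bigl(\sum_a(v_a-\mu)\psi_a\xi_a-4\lambda\psi'\cdot\xi'\Bigr)g=0,
\qquad\text{where }\mu=\sum_as_av_a-4\lambda|\psi'|^2 .
\]
The function $\mu$ is integrable. Hence $g\psi_a'$ is absolutely continuous, vanishes at $\pm1$, and satisfies
\begin{equation}\label{eq:linear}
4\lambda(g\psi_a')'=g(\mu-v_a)\psi_a .
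\end{equation}
It follows that $\mu$ is continuous, and then that $\psi$ is twice continuously differentiable.

If $\psi_a(\theta)=0$, then $\psi_a'(\theta)=0$, because $\theta$ is an endpoint or an interior minimum. Uniqueness for the linear equation \eqref{eq:linear} gives $\psi_a\equiv0$. So $\psi_a>0$ for $a\in S$. Dividing \eqref{eq:linear} by $g\psi_a$ and using $z_a=2\psi_a'/\psi_a$ gives \eqref{eq:foc}.

Finally, if $z_a\not\equiv0$, then $|z_a|$ is maximal at an interior point, where $z_a'=0$. At that point
\[
\lambda(z_a^2+2\beta z_a)=\mu-v_a\le\sum_{b\in S}s_bv_b-v_a\le U .
\]
Thus $|z_a|\le|\beta|+\sqrt{\beta^2+U/\lambda}$, which implies \eqref{eq:score}.\qed

\section{Proof for Proposition~\ref{prop:test}}\label{app:test}

Let $f$ be admissible and let $q$ be continuously differentiable with $q(\pm1)=0$. Integration by parts gives
\[
0\le\int_\Theta\bigl(2(\sqrt f)'-q\sqrt f\bigr)^2g=I(f)-2\int_\Theta f'qg+\int_\Theta fq^2g=I(f)+\int_\Theta f\cL[q]\,g .
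\]
Therefore
\begin{equation}\label{eq:DV}
-I(f)\le\int_\Theta f\cL[q]\,g,\qquad\text{with equality if }f>0\text{ and }q=f'/f .
\end{equation}

Apply Proposition~\ref{prop:foc} to the problem restricted to $S$, and set $q_a=z_a$ for $a\in S$. For $b\notin S$, set $q_b=\sum_{a\in S}w_az_a$, with the weights given for $b$. Then $q_b(\pm1)=0$ and
\[
\cL[q_b]=\sum_{a\in S}w_a\cL[z_a]-\operatorname{Var}_w(z)+2\sum_{a\in S}w_a'z_a .
\]
By \eqref{eq:test} and \eqref{eq:foc}, $v_b+\lambda\cL[q_b]\le\mu$. For any rule $f$ on $A$, \eqref{eq:DV} now yields
\[
\sum_{a\in A}\Bigl(\int_\Theta f_av_ag-\lambda I(f_a)\Bigr)\le\sum_{a\in A}\int_\Theta f_a\bigl(v_a+\lambda\cL[q_a]\bigr)g\le\int_\Theta\mu g .
\]
Both inequalities are equalities when $f=s$.\qed

\section{Proof for Proposition~\ref{prop:skip}}\label{app:skip}

\subsection{Preliminaries}

The following three lemmas are also used in the proofs of the theorems.

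\begin{lemma}[Existence]\label{lem:exist}
The functional $C$ is convex, and its sublevel sets are compact in the uniform topology. For any payoffs and positive cost parameters an equilibrium exists. A symmetric two-player game with a common cost parameter has a symmetric equilibrium.
\end{lemma}
\begin{proof}
If $f=\epsilon f_1+(1-\epsilon)f_2$, then $\sqrt f$ is the Euclidean norm of $(\sqrt{\epsilon f_1},\sqrt{(1-\epsilon)f_2})$. Since the norm is $1$-Lipschitz, $f$ is admissible and $I(f)\le\epsilon I(f_1)+(1-\epsilon)I(f_2)$. A bound on $C(s)$ bounds each $(\sqrt{s_a})'$ in $L^2$. Compactness of sublevel sets follows from the Arzel\`a--Ascoli theorem and weak lower semicontinuity of the norm.

Constant rules are free and payoffs are bounded, so all best responses of player $i$ lie in one sublevel set of $C$. Her objective is the sum of a jointly continuous function that is linear in $s_i$ and the concave, upper semicontinuous function $-\lambda_iC(s_i)$. Her best-response correspondence therefore has nonempty convex values and a closed graph. A correspondence with these properties from a compact convex subset of a Banach space to itself has a fixed point \citep{Glicksberg}. Apply this to the product of the best-response correspondences or, in the symmetric case, to the common one.
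\end{proof}

\begin{lemma}[Dominant actions are used]\label{lem:used}
Suppose that $v_a-v_b\ge d>0$ for all $b\ne a$ on a nondegenerate interval. If $\lambda$ is below a threshold that depends only on $d$, the interval and $g$, then $a$ is in the support of every optimal rule.
\end{lemma}
\begin{proof}
Fix a smooth nonzero $\phi\colon\Theta\to[0,1]$ supported in the interval. If $s_a\equiv0$, consider the rule that plays $a$ with probability $\sin^2\phi$ and otherwise follows $s$. It raises $C$ by at most $4\int(\phi')^2g$ and raises the gross payoff by at least $d\int g\sin^2\phi$. For small $\lambda$ this is an improvement.
\end{proof}

Let $a$ and $b$ be in the support of an optimal rule, and put $\ell=\ln(s_b/s_a)$ and $r=g\sqrt{s_as_b}$. Then $\ell'=z_b-z_a$ and $r'/r=\beta+(z_a+z_b)/2$. Subtracting the two equations \eqref{eq:foc} gives
\begin{equation}\label{eq:pair}
2\lambda(r\ell')'=r(v_a-v_b),\qquad\ell'(\pm1)=0 .
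\end{equation}

\begin{lemma}[Dominated actions are rare]\label{lem:rare}
In this situation, let $U$ be as in Proposition~\ref{prop:foc}, let $\lambda\le1$, and suppose that $v_a-v_b\ge d>0$ on $[-1,\theta_1]$. There are constants $k_0,K_0>0$, depending only on $d$, $U$ and $g$, such that:
\begin{enumerate}[(i)]
\item $\ell'\ge0$ on $[-1,\theta_1]$, and $\ell'\ge k_0/\sqrt\lambda$ on $[-1+\sqrt\lambda,\theta_1]$;
\item $s_b(\theta)\le K_0\exp\bigl(-k_0(\theta_1-\theta)/(2\sqrt\lambda)\bigr)$ on $[-1,\theta_1]$.
\end{enumerate}
The mirror statement holds for intervals $[\theta_1,1]$.
\end{lemma}
\begin{proof}
Let $k=3\|\beta\|+\sqrt U$. By \eqref{eq:score}, the functions $|z_a|$, $|z_b|$ and $|r'/r|$ are at most $k/\sqrt\lambda$. By \eqref{eq:pair}, $r\ell'$ increases from zero on $[-1,\theta_1]$. For $\theta\in[-1+\sqrt\lambda,\theta_1]$,
\[
\ell'(\theta)\ge\frac d{2\lambda}\int_{\theta-\sqrt\lambda}^{\theta}\frac{r(y)}{r(\theta)}\,dy\ge\frac{de^{-k}}{2\sqrt\lambda}.
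\]
This proves (i) with $k_0=de^{-k}/2$.

For the same $\theta$, monotonicity of $r\ell'$ and the bound $\ell'\le2k/\sqrt\lambda$ give $r(\theta)\le(2k/k_0)r(\theta_1)$. Since $s_b=re^{\ell/2}/g$ and $s_b(\theta_1)\le1$,
\[
s_b(\theta)\le\frac{2k\max g}{k_0\min g}\exp\Bigl(-\frac{\ell(\theta_1)-\ell(\theta)}2\Bigr),
\]
and (ii) follows from (i). The bound on $|z_b|$ extends (ii) to $\theta<-1+\sqrt\lambda$, with a larger $K_0$. If $\theta_1<-1+\sqrt\lambda$, then (ii) holds for any $K_0\ge e^{k_0/2}$.
\end{proof}

\subsection{The proof}

We choose $M$ large first and then let $\lambda\to0$. If $X=\{H\}$, set $s_L\equiv0$ and ignore all terms involving $L$.

\paragraph{The restricted equilibrium.}

By \eqref{eq:t}, the term that \eqref{eq:payoff} adds to the payoff of $H$ is at most $-M$ on $[-1,1/3]$ and at least $M$ on $[2/3,1]$. The mirror statement holds for $L$. So for large $M$ the following comparisons hold with margin $M/2$, whatever the opponent does. Every non-extreme action beats $H$ on $[-1,1/3]$ and beats $L$ on $[-1/3,1]$. The action $H$ beats all others on $[2/3,1]$, and $L$ beats all others on $[-1,-2/3]$.

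Restrict both players to $S$. By assumption (i) and Lemma~\ref{lem:exist}, the restricted game has a symmetric equilibrium $(s,s)$. Each action of $S$ is strictly dominant in that game on some interval, so by Lemma~\ref{lem:used} the support of $s$ is $S$ for small $\lambda$. Lemma~\ref{lem:rare}(ii) and \eqref{eq:score} give
\begin{equation}\label{eq:small}
\sup_{[-1,1/4]}s_H\to0,\qquad\sup_{[-1/4,1]}\bigl(s_L+|s_L'|\bigr)\to0\qquad\text{as }\lambda\to0 .
\end{equation}
In particular, $s_a\to1$ uniformly on $[-1/4,1/4]$. It remains to show that $s$ is a best response to itself when all actions are available.

Let $v_b(\theta)=u_i(b,s(\theta),\theta)$, $D=v_H-v_a$ and $\ell=\ln(s_H/s_a)$. Payoff differences are at most a constant times $M$ for $M\ge1$. By \eqref{eq:score} there is thus a constant $K_1$, independent of $M\ge1$ and $\lambda\le1$, such that
\begin{equation}\label{eq:upper}
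\lambda(\ell')^2\le K_1M .
\end{equation}

\paragraph{A lower bound on the premium.}

We claim that, for large $M$ and small $\lambda$,
\begin{equation}\label{eq:lower}
D+\lambda(\ell')^2\ge\tfrac12Ms_H\qquad\text{on }[1/8,1].
\end{equation}
Put $m=1-s_L$, $x=s_H/m$ and $\hat g=gm$, so that $s_a=m(1-x)$ and $x'=x(1-x)\ell'$. For $c\in S$ let $\Delta_c(\theta)=u_i^0(H,c,\theta)-u_i^0(a,c,\theta)$. Then $D=M(\alpha x-\varphi)$, where
\[
\alpha=m\Bigl(2+\frac{\Delta_H-\Delta_a}M\Bigr),\qquad\varphi=1-t-\frac{m\Delta_a+s_L\Delta_L}M .
\]
By \eqref{eq:small}, taking $M$ large and then $\lambda$ small brings $(\alpha,\varphi,\hat g)$ as close as we wish to $(2,1-t,g)$, uniformly on $[0,1]$ together with first derivatives. At those limiting values,
\[
\tfrac12x(\hat g^2\alpha)'-(\hat g^2\varphi)'=g^2\bigl(t'+2\beta(x-1+t)\bigr)\ge g^2,
\]
by \eqref{eq:t} and $0\le x\le1$. We may therefore assume that on $[0,1]$
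\begin{equation}\label{eq:drift}
\alpha\ge1\qquad\text{and}\qquad\tfrac12x(\hat g^2\alpha)'-(\hat g^2\varphi)'\ge k_1:=\tfrac12\min g^2 .
\end{equation}

Let $r=g\sqrt{s_as_H}$, so that $r^2=\hat g^2x(1-x)$, and define
\[
E=\lambda(r\ell')^2+M\hat g^2\bigl(\tfrac12\alpha x^2-\varphi x\bigr)=\hat g^2x\Bigl[\lambda(1-x)(\ell')^2+M\bigl(\tfrac12\alpha x-\varphi\bigr)\Bigr].
\]
By \eqref{eq:pair}, the derivative of $\lambda(r\ell')^2$ is $-r^2\ell'D=-M\hat g^2(\alpha x-\varphi)x'$. The terms in $x'$ cancel in $E'$, and \eqref{eq:drift} gives
\[
E'=Mx\bigl[\tfrac12x(\hat g^2\alpha)'-(\hat g^2\varphi)'\bigr]\ge k_1Mx\qquad\text{on }[0,1].
\]
Also $E(0)\ge-K_2Mx(0)$, where $K_2$ is a bound on $\hat g(0)^2|\varphi(0)|$ that does not depend on $\lambda$.

On $[0,1/8]$ we have $x\le1/2$ for small $\lambda$, by \eqref{eq:small}. Lemma~\ref{lem:rare}(i) then gives $x(\theta)\ge\frac12e^{\ell(\theta)}\ge\frac12x(0)e^{k_0\theta/\sqrt\lambda}$ there. Hence $k_1\int_0^{1/8}x\ge K_2x(0)$ for small $\lambda$, and so $E\ge0$ on $[1/8,1]$. On this interval
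\[
\lambda(\ell')^2\ge\lambda(1-x)(\ell')^2\ge M\bigl(\varphi-\tfrac12\alpha x\bigr)=-D+\tfrac12M\alpha x .
\]
Since $\alpha\ge1$ and $x\ge s_H$, this proves \eqref{eq:lower}.

\paragraph{No skipped action is worth using.}

By assumption (ii) and compactness, there are $\gamma,\Gamma>0$, independent of $M$ and $\lambda$, such that for both players and all $b\notin S$
\begin{equation}\label{eq:gain}
v_b-v_a\le-\gamma+\Gamma(s_H+s_L).
\end{equation}
Take $M\ge2\Gamma$ so large that $4\Gamma^2K_1/M\le\gamma/2$. Fix a smooth $\chi\colon\Theta\to[0,1]$ that equals $0$ on $[-1,1/8]$ and $1$ on $[1/4,1]$. Define
\[
w_H(\theta)=\frac{2\Gamma}M\chi(\theta),\qquad w_L(\theta)=\frac{2\Gamma}M\chi(-\theta),\qquad w_a=1-w_H-w_L,
\]
with $w_L\equiv0$ if $X=\{H\}$.

On $[0,1]$ the weight $w_L$ vanishes identically. There, the right-hand side of \eqref{eq:test} minus $v_a$ equals
\[
w_H\bigl(D+\lambda(\ell')^2\bigr)-w_H^2\lambda(\ell')^2-2\lambda w_H'\ell' .
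\]
By \eqref{eq:upper}, \eqref{eq:lower} and the fact that $w_H=0$ on $[0,1/8]$, this is at least
\[
\Gamma\chi s_H-\frac\gamma2-2\|\chi'\|\sqrt{K_1M\lambda}.
\]
In view of \eqref{eq:gain}, inequality \eqref{eq:test} holds on $[0,1]$ as soon as
\[
\Gamma\bigl((1-\chi)s_H+s_L\bigr)+2\|\chi'\|\sqrt{K_1M\lambda}\le\frac\gamma2\qquad\text{on }[0,1].
\]
By \eqref{eq:small} this is true for small $\lambda$.

Now consider $[-1,0]$. If $X=\{H\}$, inequality \eqref{eq:test} reads $v_b\le v_a$, which follows from \eqref{eq:small} and \eqref{eq:gain}. If $X=\{L,H\}$, repeat the argument, including the proof of \eqref{eq:lower}, with $\theta$ replaced by $-\theta$ and with $H$ and $L$ exchanged. This reflection leaves $\|\beta\|$, and hence \eqref{eq:t}, unchanged. So \eqref{eq:test} holds on all of $\Theta$, and Proposition~\ref{prop:test} shows that $(s,s)$ is an equilibrium of the full game.\qed

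\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

\subsection{Preliminaries}

An equilibrium exists by Lemma~\ref{lem:exist}. In this appendix all constants depend only on the game and the prior, and $\lambda_*=\max_i\lambda_i$ is taken small in terms of them.

For $x\in[0,1]^n$, let $D_i(x,\theta)$ be player $i$'s gain from action $1$ over action $0$ when each $j\ne i$ plays $1$ with probability $x_j$. It is Lipschitz, nondecreasing in $x$, and satisfies $\partial D_i/\partial\theta\ge\kappa$ for some $\kappa>0$. Choose $\varepsilon,d>0$ such that every $D_i$ is at most $-d$ on $[-1,-1+3\varepsilon]$ and at least $d$ on $[1-3\varepsilon,1]$. Put $\Theta_-=[-1,-1+2\varepsilon]$ and $\Theta_+=[1-2\varepsilon,1]$.

Consider any equilibrium. By Lemma~\ref{lem:used} every player uses both actions. Let $x_i(\theta)$ be player $i$'s probability of action $1$, and let $\ell_i=\ln(x_i/(1-x_i))$. The scores of actions $1$ and $0$ are $(1-x_i)\ell_i'$ and $-x_i\ell_i'$, so \eqref{eq:foc} becomes
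\begin{equation}\label{eq:binary}
\lambda_i\bigl[2\ell_i''+2\beta\ell_i'+(1-2x_i)(\ell_i')^2\bigr]=-D_i(x(\theta),\theta),\qquad\ell_i'(\pm1)=0 .
\end{equation}
By \eqref{eq:score}, \eqref{eq:binary} and Lemma~\ref{lem:rare}, there are constants $k,K>0$ such that
\begin{gather}
\|\ell_i'\|\le K/\sqrt{\lambda_i},\qquad\|\ell_i''\|\le K/\lambda_i,\label{eq:e1}\\
x_i\le Ke^{-k/\sqrt{\lambda_i}}\le\tfrac14\ \text{ on }\Theta_-,\qquad1-x_i\le Ke^{-k/\sqrt{\lambda_i}}\le\tfrac14\ \text{ on }\Theta_+,\label{eq:e2}\\
\ell_i'\ge0\ \text{ on }\Theta_-\cup\Theta_+,\qquad\ell_i'(\theta)\ge k/\sqrt{\lambda_i}\ \text{ if }1-2\varepsilon\le|\theta|\le1-\varepsilon .\label{eq:e3}
\end{gather}

We also need correction terms near the endpoints. Fix a smooth $\zeta\colon\Theta\to[0,1]$ that equals $1$ on $[-1,-1+\varepsilon]$ and $0$ on $[-1+2\varepsilon,1]$. Fix $N>K\|g\|$, and set
\[
\rho(\theta)=\frac{N\zeta(\theta)^2}{g(\theta)},\qquad R_-(\theta)=\int_\theta^1\rho(y)\,dy,\qquad R_+(\theta)=\int_{-1}^\theta\frac{N\zeta(-y)^2}{g(y)}\,dy .
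\]
The functions $R_-$ and $R_+$ are nonnegative and vanish outside $\Theta_-$ and $\Theta_+$ respectively.

\subsection{Uniqueness}

Let $x$ and $\tilde x$ be two equilibria, not necessarily distinct, with log-odds $\ell$ and $\tilde\ell$. For $\theta\le\tau$ in $\Theta$ and $\delta\in[0,2]$, define
\[
W_i(\theta,\tau)=\ell_i(\theta)-\tilde\ell_i(\tau)-\frac{\tau-\theta}{\lambda_i}\bigl(R_-(\theta)+R_+(\tau)\bigr),
\qquad
F(\delta)=\max_i\max_{\tau-\theta=\delta}W_i(\theta,\tau).
\]
The function $F$ is continuous, and $F(2)<0$ by \eqref{eq:e2}. We show that $F$ has no zero in $(0,2)$.

Suppose that $F(\delta)=0$ for some $\delta\in(0,2)$, and let the maximum be attained at $(i,\theta,\tau)$. Then $\ell_i(\theta)\ge\tilde\ell_i(\tau)$, that is,
\begin{equation}\label{eq:order}
x_i(\theta)\ge\tilde x_i(\tau).
\end{equation}
By \eqref{eq:e2}, either $\theta\notin\Theta_-$ or $\tau\notin\Theta_+$. Reflecting the state, relabeling the two actions and exchanging the two equilibria turns the first case into the second, with $(-\tau,-\theta)$ in place of $(\theta,\tau)$. So assume that $\tau\notin\Theta_+$. Then $\tau<1$, and $R_+$ vanishes near $\tau$.

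\paragraph{The maximum is interior.}

The derivative of $y\mapsto W_i(y,y+\delta)$ at $y=\theta$ is
\[
\ell_i'(\theta)-\tilde\ell_i'(\tau)+\delta\rho(\theta)/\lambda_i .
\]
If $\theta=-1$, the boundary condition in \eqref{eq:binary} and \eqref{eq:e1} give $\ell_i'(\theta)=0$ and $\tilde\ell_i'(\tau)\le K\delta/\lambda_i$. Since $\rho(-1)>K$, the derivative is then strictly positive, which contradicts maximality. So the maximum is interior, and
\begin{equation}\label{eq:touch}
\tilde\ell_i'(\tau)=\ell_i'(\theta)+\delta\rho(\theta)/\lambda_i,\qquad\ell_i''(\theta)-\tilde\ell_i''(\tau)\le-\delta\rho'(\theta)/\lambda_i .
\end{equation}
We now bound $Q=D_i(\tilde x(\tau),\tau)-D_i(x(\theta),\theta)$ in two ways.

\paragraph{A lower bound.}

For every $j$ we have $W_j(\theta,\tau)\le0$, so $\ell_j(\theta)-\tilde\ell_j(\tau)\le\delta R_-(\theta)/\lambda_j$. The logistic function is increasing and bounds its own derivative. Since $R_-$ vanishes outside $\Theta_-$, \eqref{eq:e2} gives
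\[
x_j(\theta)-\tilde x_j(\tau)\le x_j(\theta)\,\frac{\delta R_-(\theta)}{\lambda_j}\le\delta K\|R_-\|\,\frac{e^{-k/\sqrt{\lambda_j}}}{\lambda_j}.
\]
The coefficient of $\delta$ on the right tends to zero with $\lambda_*$. As $D_i$ is Lipschitz and nondecreasing in $x$, and $\partial D_i/\partial\theta\ge\kappa$, we get $Q\ge\kappa\delta/2$ for small $\lambda_*$.

\paragraph{An upper bound.}

In this paragraph, functions with a tilde are evaluated at $\tau$, and all others at $\theta$ unless indicated. By \eqref{eq:binary},
\[
Q=2\lambda_i(\ell_i''-\tilde\ell_i'')+2\lambda_i\bigl(\beta\ell_i'-\beta(\tau)\tilde\ell_i'\bigr)+\lambda_i\bigl[(1-2x_i)(\ell_i')^2-(1-2\tilde x_i)(\tilde\ell_i')^2\bigr].
\]
By \eqref{eq:touch}, the first term is at most $-2\delta\rho'$. By \eqref{eq:touch} and \eqref{eq:e1}, the second term equals
\[
2\lambda_i\bigl(\beta-\beta(\tau)\bigr)\tilde\ell_i'-2\delta\beta\rho\le2\delta K\|\beta'\|\sqrt{\lambda_i}-2\delta\beta\rho .
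\]
By \eqref{eq:order}, the third term is at most $-\lambda_i(1-2x_i)\bigl[(\tilde\ell_i')^2-(\ell_i')^2\bigr]$. This is at most $-\delta\rho\ell_i'$. Indeed, if $\theta\notin\Theta_-$, then $\rho=0$ and both expressions vanish. If $\theta\in\Theta_-$, then $1-2x_i\ge1/2$ and $(\tilde\ell_i')^2-(\ell_i')^2\ge2\delta\rho\ell_i'/\lambda_i\ge0$.

Adding the three bounds and using $\rho'+\beta\rho=2N\zeta\zeta'/g$, we find
\[
\frac Q\delta\le2K\|\beta'\|\sqrt{\lambda_i}+\frac Ng\bigl(4\zeta|\zeta'|-\zeta^2\ell_i'\bigr).
\]
By \eqref{eq:e3}, the expression in parentheses is nonpositive outside $[-1+\varepsilon,-1+2\varepsilon]$. On that interval it is at most
\[
4\zeta|\zeta'|-\frac{k\zeta^2}{\sqrt{\lambda_i}}\le\frac{4\|\zeta'\|^2\sqrt{\lambda_i}}k .
\]
Hence $Q\le\kappa\delta/4$ for small $\lambda_*$, which contradicts the lower bound. The thresholds on $\lambda_*$ depend neither on $\delta$ nor on the equilibria.

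\paragraph{Conclusion.}

We have shown that $F<0$ on $(0,2]$. By continuity $F(0)\le0$, that is, $\ell_i\le\tilde\ell_i$ for all $i$. Exchanging the two equilibria shows that they coincide. The inequality $F<0$ then says that $\ell_i(\theta)<\ell_i(\tau)$ for $\theta<\tau$ in $[-1+2\varepsilon,1-2\varepsilon]$, where $R_-$ and $R_+$ vanish. Together with \eqref{eq:e3}, this shows that $x_i$ is nondecreasing on $\Theta$, and proves part (i).

\subsection{Selection}

Let $T=\{i:a_i^*=1\}$. We show that $x_i(\theta_0)\to1$ for $i\in T$. The mirror argument gives $x_i(\theta_0)\to0$ for $i\notin T$. If $\theta_0=-1$ then $T$ is empty, so assume that $\theta_0>-1$. Below, $o(1)$ refers to $\lambda_*\to0$.

Extend $P$ multilinearly to $[0,1]^n$. The point $a^*$ remains its unique maximizer. Let $Y(\theta)$ have coordinates $x_i(\theta)$ for $i\in T$ and $0$ for $i\notin T$. By \eqref{eq:e2}, $Y(1)\to a^*$.

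Define $e_i=\lambda_ix_i(1-x_i)(\ell_i')^2=\lambda_i\ell_i'x_i'$. Then $e_i\ge0$ and $e_i(1)=0$. Since $x_i'\ge0$, \eqref{eq:e1} gives $\int_\Theta e_i\le K\sqrt{\lambda_i}$. Multiplying \eqref{eq:binary} by $x_i'$ gives
\begin{equation}\label{eq:energy}
e_i'=-D_i(x(\theta),\theta)\,x_i'-2\beta e_i .
\end{equation}

Let $h=\lambda_*^{1/4}$. By averaging, there is $\theta_1\in[\theta_0-h,\theta_0]$ such that
\[
\sum_{i\in T}\omega_ie_i(\theta_1)\le\frac{K\sqrt{\lambda_*}}h\sum_{i\in T}\omega_i=o(1).
\]
For $i\in T$, complementarity and state monotonicity give, uniformly in $\theta\ge\theta_1$,
\[
\omega_iD_i(x(\theta),\theta)\ge\omega_iD_i(Y(\theta),\theta_0-h)\ge\frac{\partial P}{\partial x_i}(Y(\theta))-o(1).
\]
Integrate \eqref{eq:energy} over $[\theta_1,1]$ and sum over $i\in T$ with weights $\omega_i$. Using $x_i'\ge0$, we obtain
\[
\sum_{i\in T}\omega_ie_i(\theta_1)=\sum_{i\in T}\omega_i\int_{\theta_1}^1\bigl(D_ix_i'+2\beta e_i\bigr)\ge P(Y(1))-P(Y(\theta_1))-o(1).
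\]
Hence $P(Y(\theta_1))\ge P(a^*)-o(1)$, which forces $Y(\theta_1)\to a^*$. For $i\in T$, monotonicity gives $x_i(\theta_0)\ge x_i(\theta_1)\to1$. This proves part (ii).\qed

\section{Proof of Theorem~\ref{thm:three}}\label{app:three}

\subsection{Three actions}

Let $h(\theta)=\frac p2(1-e^{-k\theta})$, with $k>0$ so large that $h(-1)\le-1$. Then $h'>0$, $h(0)=0$ and $h<p/2$. Give both players the payoff \eqref{eq:payoff} with $H=2$, $X=\{H\}$, $M\ge1$ and
\[
u^0(b,c,\theta)=\one_{b\ge1}\bigl(\one_{c\ge1}-p+h(\theta)\bigr).
\]
The gains from moving up by one action are
\begin{align*}
u(1,c,\theta)-u(0,c,\theta)&=\one_{c\ge1}-p+h(\theta),\\
u(2,c,\theta)-u(1,c,\theta)&=M\bigl(2\cdot\one_{c=2}-1+t(\theta)\bigr).
\end{align*}
Both are nondecreasing in $c$, have a positive derivative in $\theta$, and are negative at $\theta=-1$. At $\theta=1$ the first is at least $-p$ and the second at least $M$, so action $2$ is strictly dominant. This is therefore a global game. At $\theta=0$ the second gain is negative, and the first is nonnegative in expectation whenever the opponent plays $1$ with probability at least $p$. So $(1,1)$ is $p$-dominant there.

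\paragraph{The first equilibrium.}

We have $u^0(1,0,\theta)=h(\theta)-p<0=u^0(0,0,\theta)$ for all $\theta$. Proposition~\ref{prop:skip} thus applies with $a=0$. Fix $M$ as large as it requires. For small $\lambda$ we obtain an equilibrium with support $\{0,2\}$, in which the probability of $(0,0)$ tends to one uniformly on $[-1/4,1/4]$.

\paragraph{The second equilibrium.}

A unilateral change of action alters the deviator's payoff by the same amount as it alters
\[
\Pi(b,c,\theta)=\one_{b\ge1}\one_{c\ge1}+(h(\theta)-p)(\one_{b\ge1}+\one_{c\ge1})+M\bigl[2\cdot\one_{b=2}\one_{c=2}+(t(\theta)-1)(\one_{b=2}+\one_{c=2})\bigr].
\]
At $\theta=0$ this function equals $0$ at $(0,0)$, $-p$ at $(0,1)$ and $(1,0)$, and $1-2p>0$ at $(1,1)$. Replacing an action $2$ by $1$ strictly raises it. By continuity there are $d>0$ and a neighborhood $J\subset[-1/4,1/4]$ of $0$ on which $\Pi(1,1,\theta)$ exceeds the value of every other profile by at least $d$.

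By the compactness in Lemma~\ref{lem:exist}, some pair of rules $(s_1,s_2)$ maximizes
\[
\int_\Theta\Pi\bigl(s_1(\theta),s_2(\theta),\theta\bigr)g(\theta)\,d\theta-\lambda C(s_1)-\lambda C(s_2),
\]
and any maximizer is an equilibrium. A measurable pointwise maximizer of $\Pi$ can be approximated in $L^1$ by smooth, strictly positive rules, which have finite cost. So as $\lambda\to0$ the maximal value tends to $\int_\Theta\max_{b,c}\Pi(b,c,\theta)g(\theta)\,d\theta$. Since costs are nonnegative,
\[
d\int_J\Pr\bigl[(1,1)\text{ is not played}\mid\theta\bigr]g(\theta)\,d\theta\le\int_\Theta\Bigl(\max_{b,c}\Pi(b,c,\theta)-\Pi\bigl(s_1(\theta),s_2(\theta),\theta\bigr)\Bigr)g(\theta)\,d\theta\to0 .
\]
This proves part (i).

\subsection{Arbitrary supermodular games}

Subtracting from a player's payoff a function of the opponent's action does not affect incentives, and can be undone at the end of the construction. We may thus assume that $\max_{b\in B_i}G_i(b,c)=0$ for every action $c$ of the opponent.

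Two distinct strict equilibria of $G$ differ in both coordinates, because the best responses involved are unique. By supermodularity these best responses are monotone, so the strict equilibria form a chain that increases strictly in both coordinates. We can therefore label the actions of $B_1$ and $B_2$ by numbers in $(-1/3,1/3)$, preserving their order, so that every strict equilibrium has the form $(a,a)$. At such an equilibrium $G_1(a,a)=G_2(a,a)=0$.

Add the actions $L=-1$ and $H=1$. For $\Lambda,\epsilon>0$ define
\[
u_i^0(b,c,\theta)=\epsilon\theta b+
\begin{cases}
G_i(b,c)&\text{if neither $b$ nor $c$ is extreme},\\
\Lambda bc&\text{otherwise},
\end{cases}
\]
and let payoffs be given by \eqref{eq:payoff} with $X=\{L,H\}$. At $\theta=0$ they agree with $G$ on $B_1\times B_2$.

\paragraph{The payoffs form a global game.}

To check that $u_i^0$ has increasing differences, it suffices to consider cross-differences on two adjacent own actions and two adjacent actions of the opponent. If none of the four actions is extreme, the cross-difference is that of $G_i$. If exactly one is extreme, it is $\Lambda$ times the gap between two adjacent labels, plus a term independent of $\Lambda$. If two are extreme, it is $\Lambda(1\pm b\pm c)\ge\Lambda/3$ plus a term independent of $\Lambda$, where $b$ and $c$ are the two non-extreme actions. Fix $\Lambda$ so large that all of these are nonnegative.

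The functions $\one_{b=H}\one_{c=H}$ and $\one_{b=L}\one_{c=L}$ also have increasing differences, so $u_i$ does. Next,
\[
\frac{\partial u_i}{\partial\theta}(b,c,\theta)=\epsilon b+Mt'(\theta)\one_{b=H}-Mt'(-\theta)\one_{b=L}
\]
is strictly increasing in $b$. Finally, for large $M$, \eqref{eq:t} makes $L$ strictly dominant at $\theta=-1$, makes $H$ strictly dominant at $\theta=1$, and makes both strictly dominated for $|\theta|\le1/3$.

\paragraph{Every strict equilibrium survives.}

Let $(a,a)$ be a strict equilibrium of $G$, and let $S=\{L,a,H\}$. Since $G_1(a,a)=G_2(a,a)$, we have $u_1^0=u_2^0$ on $S\times S\times\Theta$. Since $G_i(b,a)<0$ for all $b\in B_i\setminus\{a\}$, assumption (ii) of Proposition~\ref{prop:skip} holds when $\epsilon$ is small. There are finitely many strict equilibria, so one $\epsilon$, then one $M$, and then one threshold for $\lambda$ serve for all of them. Proposition~\ref{prop:skip} provides the required equilibria, which proves part (ii).\qed

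\end{document}
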